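\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\eps}{\varepsilon}

\title{Stationary systems of time-changed L\'evy particles\\ and a conjecture of Liggett}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stationary systems of independent Markov particles, and the stationary processes formed by their maxima, are usually built from an invariant measure of the single particle. In 1978 Liggett conjectured that such a measure exists whenever some random measure is invariant in distribution. We disprove this conjecture, both for irreducible countable chains and for randomly time-changed L\'evy processes. We construct a time-changed L\'evy process that has no $\sigma$-finite invariant measure, but has stationary particle systems whose maxima are c\`adl\`ag max-infinitely divisible processes. The particle counts can have finite moments of any prescribed order below one, which is optimal. For a class of Cram\'er--Lundberg processes, such a time change exists if and only if $\EE[L_1e^{L_1}]=\infty$. In the opposite direction, we determine all stationary systems, without a Poisson or moment assumption, when the rate of the clock is bounded above and below and the transition kernel satisfies a local lower bound. They are exactly the mixtures of the stationary Poisson systems.
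\end{abstract}

\section{Introduction}

\subsection{Background and literature review}
Let $(X_t)_{t\ge0}$ be a Markov process on $\RR$ with transition kernels $P_t$. Start independent copies of it in the points $U^{(i)}$ of a point process, and consider the configuration and its maximum,
\begin{align}\label{eq:system}
\Pi_t\ =\ \sum_i\delta_{X^{(i)}_t(U^{(i)})}\,,\qquad Z_t\ =\ \max_i X^{(i)}_t(U^{(i)})\,,\qquad t\ge0\,.
\end{align}
If $\Pi_0$ is a Poisson point process (PPP) with intensity $m$, then by a theorem of Brown \cite{Brown} the system is stationary exactly when $mP_t=m$ for all $t$. This is the standard way to obtain a stationary maximum from transient Markov particles. With $m(\dd x)=e^{-x}\dd x$ it gives the Brown--Resnick process \cite{BR} and, for any L\'evy process $L$ with $\EE[e^{L_1}]=1$, the L\'evy--Brown--Resnick process $\zeta_L$ \cite{Stoev,EK}. Recently Scheffel \cite{Scheffel} ran $L$ at the state-dependent speed $1/\alpha$, where the mass function $\alpha$ is bounded away from $0$ and $\infty$ and tends to $1$ at $+\infty$. He showed that $\alpha(x)e^{-x}\dd x$ is invariant, and obtained stationary max-infinitely divisible (max-id) processes $Z^\alpha$ in the max-domain of attraction of $\zeta_L$. Stationary Poisson systems of Gaussian particles were classified in \cite{Kabluchko}.

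The theory without the Poisson assumption is due to Liggett \cite{Liggett}; see also \cite{CGS}. For a transition kernel $P$ on a locally compact space he introduced \emph{random invariant measures}, that is, random Radon measures with
\begin{align*}
MP\ \eqd\ M\,.
\end{align*}
He proved that, if $\sup_xP^n(x,B)\to0$ for all compact $B$, the stationary configurations are the Poisson processes whose intensity is a random invariant measure. For several classes of chains, among them aperiodic Harris recurrent chains and aperiodic irreducible random walks, he showed that necessarily $MP=M$ almost surely. This last conclusion fails in general, for example for periodic chains, and Liggett proposed a weaker one.

\medskip
\noindent\textbf{Conjecture} (Liggett \cite{Liggett})\textbf{.} \emph{If a Markov chain has a non-zero random invariant measure, then it has a non-zero deterministic invariant measure.}
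\medskip

If $\EE[M]$ is locally finite, then it is such a measure. On the other hand, transient chains need not have any invariant measure \cite{Derman,Harris,Veech}. To our knowledge the conjecture has remained open.

\subsection{Motivation and contribution of this work}
We ask whether Brown's method accounts for all stationary systems \eqref{eq:system}. In the strong sense this would mean that every stationary system is a mixture of stationary Poisson systems. In the weak sense, which corresponds to Liggett's conjecture, it would mean that a stationary Poisson system exists whenever any stationary system does.

Our main result is that even the weak statement is false. Theorem~\ref{thm:countable} gives an explicit irreducible aperiodic counterexample on a countable space. Theorem~\ref{thm:main} shows that the conjecture also fails for time-changed L\'evy particles. Let $L$ be a compound Poisson process with a continuous positive jump density on $(0,\infty)$, minus a unit drift, such that
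\begin{align*}
\EE[e^{L_1}]\ =\ 1\qquad\text{and}\qquad\EE[L_1e^{L_1}]\ =\ \infty\,.
\end{align*}
We find a smooth mass function for which the time-changed process has infinite lifetime and no non-zero $\sigma$-finite invariant measure. Nevertheless, for every $p\in[1/2,1)$ it has a $p$-stable random invariant measure. The maximum of the resulting system is a stationary c\`adl\`ag max-id process, and the particle counts have moments of all orders below $p$. The result is sharp in two ways. A finite first moment of the counts would give an invariant measure. Moreover, if $\EE[L_1e^{L_1}]<\infty$, then every time change with infinite lifetime has one.

Our second result, Theorem~\ref{thm:class}, is that the strong statement holds for mass functions bounded away from $0$ and $\infty$, under a local lower bound on $P_t$. The stationary configurations are then exactly the Poisson processes with random intensity
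\begin{align*}
\alpha(x)\,(W_0+W_1e^{-x})\,\dd x\,.
\end{align*}
The lower bound holds for Brownian motion with drift and for a large class of processes with jumps, including those in the counterexample. For these L\'evy processes, the maxima $Z^\alpha$ of \cite{Scheffel} are therefore the only stationary ones, up to a random factor in the intensity.

The counterexample works as follows. Suppose that particles are born at $-\infty$, at times governed by a $p$-stable random measure, and reach the origin in finite time. Far to the left we add some mass, which a fraction $\eps$ of the incoming particles meets, and which delays each of them by a multiple of one very long time. Seen in a bounded window, the delayed particles come from independent stable sources. The observed intensity is thus multiplied, in distribution, by at least about
\begin{align*}
\big((1-\eps)^p+\eps^p\big)^{1/p}\,,
\end{align*}
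and the birth rate can be lowered by this factor with almost no visible effect. We repeat this with $\sum\eps_k<\infty$ and $\sum\eps_k^p=\infty$. The first condition keeps invariant measures from appearing. The second drives the birth rate to zero, and a stationary system without births remains.

\subsection{Structure of this work}
Section~\ref{sec:systems} defines stationary systems and treats countable chains. Section~\ref{sec:timechange} collects facts on random time change. The L\'evy counterexample is constructed in Section~\ref{sec:main}. The classification is proved in Section~\ref{sec:class}, which does not depend on Section~\ref{sec:main}.

\subsection{Notation}
Measures are non-negative, and Radon means finite on compact sets. Kernels act on measures from the right and on functions from the left. For a random variable $V\ge0$ we put
\begin{align*}
\Delta(V)\ :=\ \EE[1-e^{-V}]\,.
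\end{align*}
This functional is monotone and countably subadditive, and $\Delta(V_k)\to0$ means that $V_k\to0$ in probability. If $\sum\Delta(V_k)<\infty$, then $\sum V_k<\infty$ almost surely.

\section{Stationary particle systems}\label{sec:systems}
We first recall how random invariant measures produce stationary systems. We then disprove Liggett's conjecture in its most classical setting.

\begin{definition}[Stationary system, random invariant measure]
Let $\Pi_0$ be a locally finite point process. The system \eqref{eq:system} is \emph{stationary} if $\Pi_t\eqd\Pi_0$ for all $t\ge0$. A random Radon measure $M$ is a \emph{random invariant measure} if $MP_t\eqd M$ for all $t\ge0$. A point process that, given $M$, is a PPP with intensity $M$ is a \emph{Cox process directed by} $M$. The same terms are used in discrete time.
\end{definition}

\begin{remark}[Cox systems]\label{rem:cox}
By the Markov property, the whole collection of paths of a stationary system has a shift-invariant law. In particular $(Z_t)_{t\ge0}$ is stationary. If $\Pi_0$ is a Cox process directed by $M$, then $\Pi_t$ is a Cox process directed by $MP_t$, by \cite{Brown} applied conditionally on $M$. Thus every random invariant measure gives a stationary system.
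\end{remark}

\begin{theorem}[Counterexample on a countable space]\label{thm:countable}
There is an irreducible aperiodic Markov chain on a countable set that has an almost surely non-zero random invariant measure, but no non-zero invariant measure with finite point masses.
\end{theorem}

\begin{proof}
The states are $y_k,z_k$, $k\ge0$, together with the inner states of some corridors. A corridor of length $r$ is a string of $r-1$ new states, traversed deterministically, that leads from one given state to another in exactly $r$ steps. Put $\eta_k=2^{-8k-12}$. The transitions are as follows.
\begin{itemize}
\item From $y_{k+1}$ the chain goes to $z_0$ with probability $1/2$. With probability $1/4$ each, it takes a corridor of length $2^k$ or one of length $2^{k+1}$ to $y_k$. From $y_0$ it goes to $z_0$.
\item From $z_k$ it goes to $y_k$ with probability $\eta_k$, and otherwise to $z_{k+1}$.
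\end{itemize}
The chain is irreducible, and $z_0$ lies on cycles of lengths $2$ and $3$. Let $\eta_k'=\eta_k\prod_{j<k}(1-\eta_j)$. Through $Y_k(n)=m_n(y_k)$ and $F(n)=m_n(z_0)$, sequences $(m_n)_{n\in\ZZ}$ of Radon measures with $m_{n+1}=m_nP$ correspond to finite non-negative solutions of
\begin{align}
Y_k(n)\ &=\ \tfrac14Y_{k+1}(n-2^k)+\tfrac14Y_{k+1}(n-2^{k+1})+\eta_k'F(n-k-1)\,,\label{eq:Y}\\
F(n)\ &=\ Y_0(n-1)+\tfrac12\textstyle\sum_{k\ge1}Y_k(n-1)\,.\label{eq:F}
\end{align}
Indeed, the masses of all other states are fixed multiples of delayed values of $Y_k$ or $F$.

Suppose that a solution does not depend on $n$. Then $Y_k\le2F$, so that iterating \eqref{eq:Y} gives $Y_k=F\sum_{j\ge k}2^{k-j}\eta_j'$. Hence $F\le\sum_kY_k\le2F\sum_j\eta_j$, and the solution is zero.

Now let $\theta$ be a Haar distributed $2$-adic integer and put
\begin{align*}
Y^0_k(n)\ :=\ 4^k\,\ind\{n\equiv\theta\bmod 2^k\}\,.
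\end{align*}
This solves \eqref{eq:Y} with $F=0$. Given $Y^i$, define $F^i$ by \eqref{eq:F}, and let $Y^{i+1}$ be the minimal solution of \eqref{eq:Y} with $F=F^i$, obtained by iteration. Thus $Y_k^{i+1}(n)$ is a sum that contains, for each $j\ge k$, exactly $2^{j-k}$ terms of the form $4^{k-j}\eta_j'F^i(n-r)$. All these sequences are jointly stationary in $n$. Let $a_i=\sum_k\EE[Y^i_k(0)^{1/4}]$. By subadditivity of $u\mapsto u^{1/4}$ we have $\EE[F^i(0)^{1/4}]\le a_i$ and
\begin{align*}
a_0\ =\ \sum_{k\ge0}2^{-k/2}\ <\ \infty\,,\qquad a_{i+1}\ \le\ a_i\sum_{j\ge0}2^{j+1}\eta_j^{1/4}\ =\ \frac{a_i}{2}\,.
\end{align*}
Therefore $Y=\sum_iY^i$ and $F=\sum_iF^i$ form an almost surely finite stationary solution of \eqref{eq:Y}--\eqref{eq:F} with $Y_0\ge1$. The corresponding measures satisfy $m_0P=m_1\eqd m_0$.
\end{proof}

\section{Random time change}\label{sec:timechange}
This section introduces the time-changed process and proves two lemmas that are used in both of the remaining sections.

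\begin{assumption}[L\'evy process]\label{asu:levy}
The L\'evy process $L$ is not identically zero, and $\EE[e^{L_1}]=1$. Its L\'evy measure is denoted by $\nu$.
\end{assumption}

By strict convexity, $0$ and $1$ are the only zeros of $\psi(u)=\log\EE[e^{uL_1}]$, and $L_s\to-\infty$. We put $\check L=-L$. We also let $\widehat L$ have the law of $-L$ under the Esscher measure, whose density up to time $s$ is $e^{L_s}$. Then $\widehat L$ satisfies Assumption~\ref{asu:levy} as well, so $\widehat L_s\to-\infty$.

\begin{definition}[Time-changed process]
A \emph{mass function} is a continuous function $\alpha:\RR\to(0,\infty)$. We put
\begin{align*}
A_x(s)=\int_0^s\alpha(x+L_r)\,\dd r\,,\qquad T_x=A_x^{-1}\,,\qquad X_t(x)=x+L_{T_x(t)}\quad\text{for }t<A_x(\infty)\,.
\end{align*}
This is a Markov process with lifetime $A_x(\infty)$, see \cite[Section~V.2]{BG}, and $P_t$ denotes its transition kernel. Hats and checks mark the same objects for $\widehat L$ and $\check L$. Finally, $\pi(\dd x):=\alpha(x)e^{-x}\dd x$.
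\end{definition}

The next lemma is classical. Its proof is the time reversal computation that is also used in \cite[Section~3]{Scheffel}.

\begin{lemma}[Duality]\label{lem:dual}
Under Assumption~\ref{asu:levy}, for every mass function and every $t\ge0$,
\begin{align*}
\pi(\dd x)P_t(x,\dd y)=\pi(\dd y)\widehat P_t(y,\dd x)\,,\qquad
\alpha(x)\dd x\,P_t(x,\dd y)=\alpha(y)\dd y\,\check P_t(y,\dd x)\,.
\end{align*}
The second identity holds for any L\'evy process, also if it is killed at a constant rate before the time change.
\end{lemma}

\begin{proof}
Let $f,g\ge0$ be continuous with compact support and let $q>0$. Substituting $t=A_x(s)$,
\begin{align*}
\int_0^\infty e^{-qt}\pi(fP_tg)\,\dd t=\int_0^\infty\!\!\int_\RR e^{-x}\,\EE\big[(\alpha f)(x)\,e^{-qA_x(s)}(\alpha g)(x+L_s)\big]\dd x\,\dd s\,.
\end{align*}
Put $y=x+L_s$ and use that $(L_s-L_{s-r})_{r\le s}$ and $(L_r)_{r\le s}$ have the same finite-dimensional distributions. The inner integral becomes
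\begin{align*}
\int_\RR e^{-y}(\alpha g)(y)\,\EE\Big[e^{L_s}\,e^{-q\int_0^s\alpha(y-L_r)\dd r}(\alpha f)(y-L_s)\Big]\dd y\,.
\end{align*}
So the right-continuous functions $t\mapsto\pi(fP_tg)$ and $t\mapsto\pi(g\widehat P_tf)$ have the same Laplace transform, and they coincide. For the second identity omit the factor $e^{-x}$. Killing inserts the same exponential factor in $s$ on both sides.
\end{proof}

\begin{lemma}[Lower bound from one jump]\label{lem:jump}
Let $B$ be a compact interval, $v\in\RR$, $I=[v-2,v+2]$ and $\Gamma=I-B$. Suppose that $0\notin\Gamma$ and $\nu(\dd y)\ge c_0\,\dd y$ on $\Gamma$, where $c_0>0$. Then, for all $x\in\RR$ and $t\ge1$,
\begin{align*}
P_t(x,\dd y)\ \ge\ c\inf_{t-1\le r\le t}P_r(x,B)\,\dd y\qquad\text{on }[v-1,v+1]\,.
\end{align*}
Here $c>0$ depends only on $L$, $\Gamma$, $c_0$ and on positive upper and lower bounds for $\alpha$ on $B\cup I$.
\end{lemma}

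\begin{proof}
Write $L$ as the independent sum of a L\'evy process $L'$ and a compound Poisson process with L\'evy measure $c_0\ind_\Gamma(y)\dd y$. Let $P'$ be the kernel of the time change of $L'$ killed at rate $c_0|\Gamma|$. Decompose the path at the last jump of the compound Poisson part before $T_x(t)$. The compensation formula gives
\begin{align*}
P_t(x,\dd y)\ \ge\ \int_0^t\dd r\int_BP_r(x,\dd z)\,\frac{c_0}{\alpha(z)}\int_I\dd u\,P'_{t-r}(u,\dd y)\,.
\end{align*}
By Lemma~\ref{lem:dual}, the last integral is at least $(\max_I\alpha)^{-1}\alpha(y)\check P'_{t-r}(y,I)\,\dd y$. Choose $s_0>0$ such that, with probability at least $1/2$, the process $L'$ is not killed and stays in $[-1,1]$ up to time $s_0$. Then $\check P'_{t-r}(y,I)\ge1/2$ whenever $|y-v|\le1$ and $t-r<s_0\min_I\alpha$. The claim follows.
\end{proof}

\begin{remark}[Deny's theorem]\label{rem:deny}
We use the following result of \cite{Deny}. Let $\kappa$ be a probability measure on $\RR$ whose support generates a dense subgroup. Then every Radon measure $\xi$ with $\xi*\kappa=\xi$ is a mixture of the measures $e^{-ux}\dd x$ for which $\int e^{uy}\kappa(\dd y)=1$.
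\end{remark}

\section{Stationary max-id processes without invariant measure}\label{sec:main}
The main result of this section is Theorem~\ref{thm:main}. Three lemmas prepare it. The first rules out invariant measures, the second constructs rare delays, and the third describes their effect on stable intensities.

\begin{assumption}[Cram\'er--Lundberg process]\label{asu:CL}
We have $L_s=J_s-s$, where $J$ is a compound Poisson process. Its L\'evy measure $\nu$ is concentrated on $(0,\infty)$, has a continuous strictly positive density there, and satisfies $\int(e^y-1)\,\nu(\dd y)=1$.
\end{assumption}

This implies Assumption~\ref{asu:levy}, and $\widehat L_s=s-\widehat J_s$, where $\widehat J$ has L\'evy measure $e^y\nu(\dd y)$. Write $\lambda=\nu(\RR)$, so that $\widehat J$ jumps at rate $\lambda+1$. The condition $\EE[L_1e^{L_1}]=\infty$ says that $\widehat L$ has infinite mean, that is,
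\begin{align}\label{eq:infinite}
\int_0^\infty ye^y\,\nu(\dd y)\ =\ \infty\,.
\end{align}
An example is a suitable multiple of $e^{-y}(1+y)^{-2}\dd y$.

Let $N_x(z)$ be the number of times $s\ge0$ with $x+\widehat L_s=z$, and let $G(x,z)=\EE[N_x(z)]$. By transience and the strong Markov property, $G(x,z)\le G(0,0)=:\gamma<\infty$. Since the paths are piecewise linear with unit slope, for $\beta\ge0$ we have
\begin{align}\label{eq:occ}
I_x(\beta):=\int_0^\infty\beta(x+\widehat L_s)\,\dd s=\int_\RR\beta(z)N_x(z)\,\dd z\,,\qquad\EE[I_x(\beta)]\le\gamma\int_\RR\beta(z)\,\dd z\,.
\end{align}
The analogous statements hold for $L$ and $\check L$. If $\sup_x\EE[I_x(\beta)]\le C$, then the Markov property gives Khasminskii's bound $\EE[I_x(\beta)^j]\le j!\,C^j$, and hence
\begin{align}\label{eq:khas}
\PP[I_x(\beta)\ge t]\ \le\ 2e^{-t/(2C)}\qquad\text{for all }x,t\,.
\end{align}

\begin{lemma}[Absence of invariant measures]\label{lem:noinv}
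Let Assumption~\ref{asu:CL} hold. The lifetime of $X$ is infinite if and only if $\int_{-\infty}^0\alpha=\infty$. Suppose that this is the case, that $\int_0^\infty\alpha<\infty$, and that $I_0(\alpha)<\infty$ almost surely. Then zero is the only $\sigma$-finite measure $m$ with $mP_1=m$.
\end{lemma}

\begin{proof}
The path of $x+L$ is bounded above and visits every point below $x$. The first claim thus follows from \eqref{eq:occ} for $L$. Now let $mP_1=m$. The measure $\overline m=\int_0^1mP_t\,\dd t$ is invariant for all $P_t$ and has the same total mass as $m$. We show that it is zero.

\smallskip\noindent\textbf{Step 1: $\overline m$ is Radon.}
Given $R>0$, choose $R'>R$ with $\int_{-R'}^{-R}\alpha\ge2$ and put $B=[-R',R]$. Considering paths without jumps, we get $P_r(x,B)\ge e^{-\lambda(R+R')}$ for $|x|\le R$ and $r\le2$. By Lemma~\ref{lem:jump} with $v=R+3$, there is $c>0$ with $P_t(x,\dd y)\ge c\,\dd y$ on $[R+2,R+4]$ for $|x|\le R$ and $t\in[1,2]$. This interval contains a set $E$ of Lebesgue measure $|E|>0$ with $m(E)<\infty$. For $t\in[0,1]$,
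\begin{align*}
m(E)\ =\ mP_tP_{2-t}(E)\ \ge\ c\,|E|\,mP_t([-R,R])\,.
\end{align*}

\smallskip\noindent\textbf{Step 2: the form of $\overline m$.}
For $0\le\varphi\in C_c^\infty(\RR)$ let $\mathcal L\varphi=-\varphi'-\lambda\varphi+\int\varphi(\cdot+y)\nu(\dd y)$. The negative part of $\mathcal L\varphi/\alpha$ is bounded and has compact support. Dynkin's formula for $L$ at time $T_x(1)\wedge n$, with $n\to\infty$, therefore gives $P_1\varphi-\varphi=\int_0^1P_t(\mathcal L\varphi/\alpha)\,\dd t$. Integrating against $\overline m$, we find that $\xi=\overline m/\alpha$ satisfies $\xi(\mathcal L\varphi)=0$. Hence $\xi*\nu$ is Radon and $\xi'=\lambda\xi-\xi*\nu$ in the sense of distributions. It follows that $\xi$ has a locally absolutely continuous density $f\ge0$ with $(e^{-\lambda x}f)'=-e^{-\lambda x}(f*\nu)$. Thus, for some $C\ge0$,
\begin{align*}
f(x)\ =\ Ce^{\lambda x}+\int_0^\infty e^{-\lambda y}(f*\nu)(x+y)\,\dd y\,.
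\end{align*}
If $C>0$, the bound $f(x)\ge Ce^{\lambda x}$ makes the integral infinite. So $C=0$ and $f=f*\kappa$, where $\kappa$ is the law of $L$ at its first jump time. We have $\int e^{uy}\kappa(\dd y)=1$ if and only if $\int e^{uy}\nu(\dd y)=\lambda+u$, that is, $\psi(u)=0$. By Remark~\ref{rem:deny}, $f(x)=a+be^{-x}$ with $a,b\ge0$.

\smallskip\noindent\textbf{Step 3: $a=b=0$.}
By Lemma~\ref{lem:dual}, the invariance of $\overline m$ means that
\begin{align*}
a+be^{-y}\ =\ a\,\PP[\check A_y(\infty)>t]+be^{-y}\,\PP[I_y(\alpha)>t]
\end{align*}
for every $t$ and almost every $y$. Let $t\to\infty$ along the integers. The process $\check L$ is bounded below and $\int_0^\infty\alpha<\infty$, so $\check A_y(\infty)<\infty$ by \eqref{eq:occ} for $\check L$. For $y<0$ the process $y+\widehat L$ reaches $0$ with positive probability, so $\PP[I_y(\alpha)<\infty]>0$. Hence $a=b=0$.
\end{proof}

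The process $\widehat L$ describes the past of a particle, and $I_x(b)$ is the delay that additional mass $b$ has caused in this past. We now find masses, arbitrarily far to the left, whose delay is nearly integer-valued and is non-zero with a probability of prescribed order.

\begin{lemma}[Rare delays]\label{lem:delay}
Let Assumption~\ref{asu:CL} and \eqref{eq:infinite} hold, and let $0<\eps\le1/4$. There are a probability measure $\mu$ on $\{0,1,2,\dots\}$ with an exponential moment and
\begin{align}\label{eq:mu}
\frac{\eps}{\gamma+2}\ \le\ 1-\mu(0)\ \le\ 2\eps\,,
\end{align}
and smooth functions $b_n\ge0$ with compact support in $(-\infty,-n)$, such that the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\int b_n\ge1$, $\ \sup_x\EE[I_x(b_n)]\le\gamma+2$, and $\PP[I_0(b_n)>0]\le3\eps$.
\item For every $x\in\RR$ and every integrable mass function $\beta$, the pair $(I_x(\beta),I_x(b_n))$ converges in distribution to $(I_x(\beta),H)$, where $H\sim\mu$ is independent of $I_x(\beta)$.
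\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: a sparse finite set.}
Since $\widehat L$ has infinite mean, the renewal theorem \cite[Section~I.4]{Bertoin} gives $\int_z^{z+1}G(0,w)\,\dd w\to0$ as $z\to-\infty$. A visit to $z$ followed by one unit of time without jumps produces a visit to each $w\in[z,z+1]$, so $G(0,w)\ge e^{-\lambda-1}G(0,z)$. Hence $G(0,z)\to0$.

Fix $n$, and choose $n'\ge n$ with $G(0,z)\le\eps$ for $z<-n'$. Almost surely $\widehat L$ visits a rational point below $-n'$. So some finite set $S^0\subset(-\infty,-n')$ is visited with probability at least $1/2$. Let $e(z)$ be the probability that $z+\widehat L_s\notin S^0$ for all $s>0$. Decomposing at the last visit, we get
\begin{align}\label{eq:last}
\sum_{z\in S^0}G(x,z)e(z)\ =\ \PP[x+\widehat L\text{ visits }S^0]\ \le\ 1\,.
\end{align}
Form a random set $S^1$ by retaining each $z\in S^0$ independently with probability $e(z)$. Call $z\in S^1$ good if $\sum_{w\in S^1\setminus\{z\}}G(z,w)\le2$. By \eqref{eq:last} and Markov's inequality, a retained point is good with conditional probability at least $1/2$. The sum of $G(0,z)$ over the good points thus has expectation at least $1/4$. Take a realization in which this sum is at least $1/4$, and delete good points one at a time. We arrive at a set $S$ with
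\begin{align*}
\eps\le\sum_{z\in S}G(0,z)\le2\eps\qquad\text{and}\qquad\sum_{w\in S}G(z,w)\le\gamma+2\quad\text{for }z\in S\,.
\end{align*}
Let $H^n_x=\sum_{z\in S}N_x(z)$. The strong Markov property at the first visit to $S$ gives $\EE[H^n_x]\le(\gamma+2)\,\PP[H^n_x\ge1]$. Therefore
\begin{align}\label{eq:H}
\sup_x\EE[H^n_x]\le\gamma+2\,,\qquad\frac{\eps}{\gamma+2}\le\PP[H^n_0\ge1]\le2\eps\,.
\end{align}

\smallskip\noindent\textbf{Step 2: smoothing.}
Let $\vartheta$ be a smooth probability density supported in $[-\eta,0]$, and put $b_n=\sum_{z\in S}\vartheta(\cdot-z)$. Then $\int b_n\ge1$ and
\begin{align*}
\EE[I_x(b_n)]\ =\ \int\vartheta(w)\,\EE[H^n_{x-w}]\,\dd w\ \le\ \gamma+2\,.
\end{align*}
Almost surely, only finitely many linear pieces of $\widehat L$ come within distance $1$ of $S$, and none has an endpoint in $S$. Thus $I_0(b_n)=H_0^n$ for all small $\eta$. Choose $\eta$ such that $\PP[I_0(b_n)\ne H_0^n]\le\eps/n$. This gives (i). By \eqref{eq:H}, after passing to a subsequence, $H^n_0$ and $I_0(b_n)$ converge in distribution to a law $\mu$ on $\{0,1,2,\dots\}$ that satisfies \eqref{eq:mu}. It has an exponential moment by \eqref{eq:khas}.

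\smallskip\noindent\textbf{Step 3: asymptotic independence.}
Let $f_1,f_2:\RR\to[0,1]$ be continuous and put $u_n(y)=\EE[f_2(I_y(b_n))]$. For fixed $y$ and $s$, the probability that $y+\widehat L$ meets the support of $b_n$ before time $s$ tends to zero. By the Markov property, $u_n(y)=\EE[u_n(y+\widehat L_s)]+o(1)$. So $\limsup_n|u_n(y)-u_n(0)|$ is at most the total variation distance between the laws of $y+\widehat J_s$ and $\widehat J_s$. This distance tends to zero as $s\to\infty$, because a random walk with absolutely continuous steps can be coupled successfully from any two starting points \cite[Chapter~3]{Thorisson}. Hence $u_n(y)\to\mu(f_2)$ for every $y$.

Put $I^s=\int_0^s\beta(x+\widehat L_r)\,\dd r$. The Markov property now gives
\begin{align*}
\EE\big[f_1(I^s)f_2(I_x(b_n))\big]\ =\ \EE\big[f_1(I^s)\,u_n(x+\widehat L_s)\big]+o(1)\ \to\ \EE[f_1(I^s)]\,\mu(f_2)\,.
\end{align*}
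Since $\EE|f_1(I^s)-f_1(I_x(\beta))|\to0$ as $s\to\infty$, this proves (ii).
\end{proof}

\begin{definition}[Stable moving averages]\label{def:stable}
For $p\in[1/2,1)$, a \emph{$p$-stable noise} is the random measure $\Lambda$ on $\RR$ given by the increments of a two-sided $p$-stable subordinator. It is characterized by
\begin{align}\label{eq:stable}
\Delta\Big(\int v\,\dd\Lambda\Big)\ =\ 1-\exp\Big(-\int v(s)^p\,\dd s\Big)\ \le\ \int v(s)^p\,\dd s\,,\qquad v\ge0\,.
\end{align}
For a function $f(t,x)$ we write $\tau_sf(t,x)=f(t-s,x)$ and $\Lambda*f=\int\tau_sf\,\Lambda(\dd s)$. Let $\chi(t)=\max\{0,\min\{t,1-t\}\}$. For an integrable mass function $\beta$ we put
\begin{align*}
g_\beta(t,x)\ :=\ \EE[\chi(t-I_x(\beta))]\,.
\end{align*}
\end{definition}

The function $g_\beta$ takes values in $[0,1]$ and is $1$-Lipschitz in $t$. By \eqref{eq:khas},
\begin{align}\label{eq:g}
g_\beta(t,x)\ \le\ Ce^{-|t|/C}\,,
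\end{align}
where $C$ depends only on a bound for $\sup_x\EE[I_x(\beta)]$. In particular, $\Lambda*g_\beta$ is almost surely bounded on $[0,1]\times\RR$. One may think of it as the density, with respect to $\beta(x)e^{-x}\dd x$, of particles born at $-\infty$ at the random rate $\Lambda*\chi$.

\begin{lemma}[Amplification]\label{lem:amp}
Let $\mu$ and $b_n$ be as in Lemma~\ref{lem:delay}, and put $\sigma(p)=(\sum_j\mu(j)^p)^{1/p}$. Let $\beta$ be an integrable mass function, let $\omega$ be a finite measure on $\RR$, and write
\begin{align}\label{eq:norm}
\|f\|\ :=\ \sup_{0\le t\le1}\int|f(t,x)|\,\omega(\dd x)\,.
\end{align}
For every $\delta>0$ there are $\ell\ge1$ and $n_0$ with the following property. For all $n\ge n_0$ and $p\in[1/2,1)$, two $p$-stable noises $\Lambda,\Lambda'$ can be coupled so that
\begin{align*}
\Delta\big(\|\Lambda*g_{\beta+\ell b_n}-\sigma(p)\,\Lambda'*g_\beta\|\big)\ \le\ \delta\,.
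\end{align*}
\end{lemma}

\begin{proof}
Write $g=g_\beta$, $\sigma=\sigma(p)$ and $g^\ell=\sum_j\mu(j)\tau_{j\ell}g$. Then $\Lambda*g^\ell=\sum_j\mu(j)\,\Lambda_j*g$, where $\Lambda_j=\Lambda(\cdot-j\ell)$. The restrictions of the $\Lambda_j$ to $W=[-\ell/2,\ell/2)$ are independent. Let $\Lambda'$ be equal to $\sigma^{-1}\sum_j\mu(j)\Lambda_j$ on $W$, and to an independent $p$-stable noise on $W^c$. By the choice of $\sigma$, this is a $p$-stable noise. In $\Lambda*g^\ell-\sigma\Lambda'*g$ the contributions of $W$ cancel. Subadditivity of $\Delta$ and \eqref{eq:stable} give
\begin{align*}
\Delta\big(\|\Lambda*g^\ell-\sigma\Lambda'*g\|\big)\ \le\ 2\sigma^p\int_{W^c}\|\tau_sg\|^p\,\dd s\,.
\end{align*}
We have $\sigma^p\le\sum_j\sqrt{\mu(j)}<\infty$ and $u^p\le u+\sqrt u$. By \eqref{eq:g} we can therefore fix $\ell\ge1$ such that the right side is at most $\delta/2$ for all $p$.

By Lemma~\ref{lem:delay}(ii), $f_n:=g_{\beta+\ell b_n}-g^\ell$ tends to zero pointwise. These functions are $2$-Lipschitz in $t$. By Lemma~\ref{lem:delay}(i), the functions $g_{\beta+\ell b_n}$, and hence their limit $g^\ell$, satisfy \eqref{eq:g} with a common constant. Thus $\|\tau_sf_n\|\to0$ for every $s$, with a bound that decays exponentially in $|s|$. By dominated convergence,
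\begin{align*}
\Delta(\|\Lambda*f_n\|)\ \le\ \int_\RR\big(\|\tau_sf_n\|+\|\tau_sf_n\|^{1/2}\big)\,\dd s\ \le\ \frac\delta2
\end{align*}
for all large $n$, again for all $p$.
\end{proof}

A random measure $M$ is \emph{strictly $p$-stable} if the sum of $n$ independent copies has the law of $n^{1/p}M$ for every $n$. Cox processes directed by such measures are the discrete stable point processes of \cite{DMZ}.

\begin{theorem}[Stationarity without invariant measure]\label{thm:main}
Let $L$ satisfy Assumption~\ref{asu:CL}. If $\EE[L_1e^{L_1}]=\infty$, then there is a smooth mass function $\alpha$ such that $X$ has infinite lifetime and the following holds.
\begin{enumerate}[label=(\roman*)]
\item No non-zero $\sigma$-finite measure $m$ satisfies $mP_1=m$.
\item For every $p\in[1/2,1)$ there is a strictly $p$-stable random invariant measure $M$. Almost surely $M([0,\infty))>0$, and $M([u,\infty))<\infty$ for all $u\in\RR$.
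\item The Cox process directed by $M$ gives a stationary system with $\EE[\Pi_0([u,\infty))^q]<\infty$ for all $u\in\RR$ and $0<q<p$. Its maximum $(Z_t)_{t\ge0}$ is a real-valued, c\`adl\`ag, stationary max-id process.
\end{enumerate}
If $\EE[L_1e^{L_1}]<\infty$, then $\pi$ is invariant for every mass function for which $X$ has infinite lifetime.
\end{theorem}

\begin{proof}
Steps 1--4 concern the case $\EE[L_1e^{L_1}]=\infty$.

\smallskip\noindent\textbf{Step 1: construction of $\alpha$.}
Let $\eps_k=(4k\log^2(k+2))^{-1}$ for $k\ge1$. Then $\sum\eps_k<\infty$, while $\sum\eps_k^p=\infty$ for all $p<1$. Put $\alpha_0(x)=\frac12e^{-x^2}$ and $\pi_0(\dd x)=\alpha_0(x)e^{-|x|}\dd x$, so that $\pi_0(\RR)\le1$. Define $\delta>0$ by
\begin{align*}
2\delta\ =\ 1-\exp\Big(-\int_\RR v(s)\,\dd s\Big)\,,\qquad v(s):=\int_0^\infty g_{\alpha_0}(-s,x)\,\pi_0(\dd x)\ \le\ 1\,.
\end{align*}
Suppose that a smooth integrable mass function $\alpha_k$ has been constructed. Let $\varrho_x(R)$ be the first time at which $x+\widehat L$ is below $-R$, and consider
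\begin{align*}
w_{k,R}(s)\ :=\ \int\PP\Big[\,|I_x(\alpha_k)+s|\le1\,,\ \int_0^{\varrho_x(R)}\alpha_k(x+\widehat L_r)\,\dd r\le1\Big]\,\pi_0(\dd x)\ \le\ 1\,.
\end{align*}
As $R\to\infty$, the second event decreases to $\{I_x(\alpha_k)\le1\}$. So the limit of $w_{k,R}$ vanishes outside $[-2,1]$. By \eqref{eq:khas}, $w_{k,R}$ decays exponentially in $|s|$, uniformly in $R$. By dominated convergence we can choose $R_k\ge R_{k-1}+1$, where $R_{-1}=0$, such that $w_k:=w_{k,R_k}$ satisfies
\begin{align}\label{eq:w}
\int_\RR\sqrt{w_k(s)}\,\dd s\ \le\ 4\,.
\end{align}
Let $\|\cdot\|_k$ be the seminorm \eqref{eq:norm} with $\omega(\dd x)=\ind\{x\ge-R_k\}\alpha_k(x)e^{-x}\dd x$. Apply Lemma~\ref{lem:delay} with $\eps=\eps_{k+1}$, and then Lemma~\ref{lem:amp} with $\beta=\alpha_k$, this seminorm and the accuracy $\delta2^{-k-1}$. Take $n\ge\max\{n_0,R_k\}$ and put $\alpha_{k+1}=\alpha_k+\ell b_n$. Denote the corresponding factor $\sigma(p)$ by $\sigma_{k+1}(p)$.

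The increasing limit $\alpha=\lim\alpha_k$ agrees with $\alpha_k$ on $[-R_k,\infty)$. It is therefore a smooth mass function with $\int_0^\infty\alpha<\infty$. Each stage adds mass at least one, so $\int_{-\infty}^0\alpha=\infty$. By Lemma~\ref{lem:delay}(i) and the Borel--Cantelli lemma, only finitely many of the variables $I_0(\alpha_{k+1}-\alpha_k)$ are non-zero. Thus $I_0(\alpha)<\infty$ almost surely. Lemma~\ref{lem:noinv} gives the infinite lifetime and (i).

\smallskip\noindent\textbf{Step 2: construction of $M$.}
Fix $p$, and put $c_0=1$ and $c_k=\prod_{j\le k}\sigma_j(p)^{-1}$. We have $\sigma_k(p)\ge1$, and by \eqref{eq:mu} and subadditivity of $u\mapsto u^p$,
\begin{align*}
\sigma_k(p)^p\ \ge\ 1-2\eps_k+\Big(\frac{\eps_k}{\gamma+2}\Big)^p\,.
\end{align*}
Hence $c_k\le1$ and $c_k\to0$. Glue the couplings of Lemma~\ref{lem:amp} into a Markov chain $\Lambda^0,\Lambda^1,\dots$ of $p$-stable noises, and put
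\begin{align*}
h_k\ :=\ c_k\,\Lambda^k*g_{\alpha_k}\,.
\end{align*}
Since $c_k=c_{k+1}\sigma_{k+1}(p)$ and $c_{k+1}\le1$, we have $\Delta(\|h_{k+1}-h_k\|_k)\le\delta2^{-k-1}$. The seminorm $\|\cdot\|_k$ uses the restriction of $\pi$ to $[-R_k,\infty)$, so it increases with $k$. It follows that, almost surely, $h_k(t,\cdot)$ converges in $L^1([u,\infty),\pi)$ for all $t\in[0,1]$ and $u\in\RR$. The limit $h\ge0$ satisfies
\begin{align}\label{eq:close}
\Delta(\|h-h_k\|_k)\ \le\ \delta2^{-k}\,.
\end{align}
Put $M_t(\dd x)=h(t,x)\pi(\dd x)$ and $M=M_0$. These measures are finite on every half-line $[u,\infty)$. For each $k$, the random measure $h_k(t,\cdot)\pi$ is strictly $p$-stable, and its law does not depend on $t$. Both properties pass to the limit.

On $[0,\infty)$ we have $\pi=\pi_0$. Thus $h_0(0,\cdot)\pi$ gives this half-line the mass $\int v\,\dd\Lambda^0$, and $\Delta(\int v\,\dd\Lambda^0)\ge2\delta$ because $v^p\ge v$. By \eqref{eq:close}, $\Delta(M([0,\infty)))\ge\delta$. So $M([0,\infty))$ is a non-degenerate one-sided stable variable, and it is almost surely positive.

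\smallskip\noindent\textbf{Step 3: invariance.}
Fix $t\in[0,1]$. We show that $MP_t=M_t$ almost surely. Define
\begin{align*}
Q_kf(x)\ :=\ \EE\big[f(\widehat X_t(x))\,;\ \widehat A_x(\varrho_x(R_k))>t\big]\,.
\end{align*}
This kernel is concentrated on $[-R_k,\infty)$. It involves $\alpha$ only on this half-line, where $\alpha=\alpha_k$. As $k\to\infty$ it increases to $\widehat P_t$. By Lemma~\ref{lem:dual},
\begin{align}\label{eq:contr}
\int_\RR|Q_kf|\,\dd\pi\ \le\ \int_{-R_k}^\infty|f|\,\dd\pi\,.
\end{align}
On the event in the definition of $Q_k$, the part of $I_x(\alpha_k)$ accumulated up to the stopping time $\widehat T_x(t)$ equals $t$. The strong Markov property at this time yields, for all $s\in\RR$,
\begin{align*}
g_{\alpha_k}(t-s,x)-Q_k[g_{\alpha_k}(-s,\cdot)](x)\ =\ \EE\big[\chi(t-s-I_x(\alpha_k))\,;\ \widehat A_x(\varrho_x(R_k))\le t\big]\,.
\end{align*}
The right side is non-negative, and its integral against $\pi_0$ is at most $w_k(s)$. Integrate this identity against $c_k\Lambda^k(\dd s)$, and use \eqref{eq:contr} and $\pi_0\le\pi$. For $u\ge-R_k$ we get
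\begin{align*}
\int_u^\infty\big|h(t,\cdot)-Q_k[h(0,\cdot)]\big|\,\dd\pi_0\ \le\ 2\|h-h_k\|_k+c_k\int w_k\,\dd\Lambda^k\,.
\end{align*}
By \eqref{eq:stable}, \eqref{eq:w} and \eqref{eq:close}, the value of $\Delta$ at the right side is at most $\delta2^{1-k}+4c_k^p$, which tends to zero. On the other hand, $Q_k[h(0,\cdot)]$ increases to $\widehat P_t[h(0,\cdot)]$. Hence, almost surely, $h(t,\cdot)=\widehat P_t[h(0,\cdot)]$ almost everywhere. By Lemma~\ref{lem:dual} this says that $M_t=MP_t$. Consequently $MP_t\eqd M$ for $t\le1$, and by iteration for all $t$. This proves (ii).

\smallskip\noindent\textbf{Step 4: the maximum.}
The system is stationary by Remark~\ref{rem:cox}. Jensen's inequality gives $\EE[\Pi_0([u,\infty))^q]\le\EE[M([u,\infty))^q]$, which is finite for $q<p$.

Since $X_t\to-\infty$, we have $MP_t([0,\infty))\to0$ on the event $\{M(\RR)<\infty\}$. But these variables all have the same law, which has no atom at zero. Thus $M(\RR)=\infty$ almost surely, and the system is not empty.

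The process $X$ has no negative jumps. So a particle that is in $[u,\infty)$ at some time in $[0,t]$ is in $[u',\infty)$ at time $t$, where $\int_{u'}^u\alpha=t$. There are only finitely many such particles. As $Z$ is bounded below on $[0,t]$ by any one particle, it is there the maximum of finitely many c\`adl\`ag paths. Finally, by stability the system has the law of a superposition of $n$ independent Cox systems, each directed by a copy of $n^{-1/p}M$. So $Z$ has the law of a maximum of $n$ i.i.d.\ processes for every $n$. This proves (iii).

\smallskip\noindent\textbf{Step 5: the case $\EE[L_1e^{L_1}]<\infty$.}
We use the following theorem of \cite{DK}. Let $Y$ be a L\'evy process with finite positive mean that has local times and is not compound Poisson. If $f>0$ is locally integrable and $\int^\infty f=\infty$, then $\int_0^\infty f(Y_s)\,\dd s=\infty$ almost surely. The process $Y=-\widehat L$ has these properties, as its drift is non-zero. If $X$ has infinite lifetime, then $\int_{-\infty}^0\alpha=\infty$ by Lemma~\ref{lem:noinv}. Taking $f=\alpha(y-\cdot)$, we get $I_y(\alpha)=\infty$ almost surely for every $y$. Thus $\widehat P_t(y,\RR)=1$, and $\pi P_t=\pi$ by Lemma~\ref{lem:dual}.
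\end{proof}

\begin{remark}[Sharpness and regularity]
Since $p$ can be close to $1$, every moment order $q<1$ is attained in (iii). The order $q=1$ is impossible, because the intensity of $\Pi_0$ would then contradict (i).

The kernel $P_1$ preserves bounded continuous functions, since $x\mapsto T_x(1)$ is continuous and $L$ almost surely does not jump at the predictable time $T_x(1)$. It also satisfies Liggett's condition $\sup_xP_n(x,B)\to0$ for compact $B$. Indeed, a particle started below $-R$ ever reaches $B$ with probability at most $e^{-R-\min B}$. A particle started above $-R$ hits $-R$ after a time of uniformly bounded mean, by \eqref{eq:occ} for $L$, and $P_t(-R,B)\to0$.
\end{remark}

\section{Classification for bounded mass functions}\label{sec:class}
We now show that mass functions bounded away from $0$ and $\infty$ admit only mixtures of Poisson systems. The main result is Theorem~\ref{thm:class}. As in \cite{Liggett}, the proof passes through entrance laws. The new ingredient is a Liouville theorem for them, which does not need translation invariance of $X$.

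\begin{assumption}[Bounded mass function and local lower bound]\label{asu:min}
Assumption~\ref{asu:levy} holds, and $0<\underline\alpha\le\alpha\le\overline\alpha<\infty$. Moreover, there are $t_0,c>0$ such that
\begin{align}\label{eq:min}
P_t(x,\dd y)\ \ge\ c\,\ind\{|y-x|\le1\}\,\dd y\qquad\text{for all }x\in\RR\,,\ t\in[t_0,2t_0]\,.
\end{align}
\end{assumption}

\begin{lemma}[Sufficient conditions]\label{lem:suff}
Let Assumption~\ref{asu:levy} hold. Suppose that $L$ is a Brownian motion with drift, or that $\nu$ dominates a measure with a continuous strictly positive density on $(0,\infty)$ or on $(-\infty,0)$. Then \eqref{eq:min} holds for every mass function bounded away from $0$ and $\infty$.
\end{lemma}

\begin{proof}
In the Brownian case the generator of $X$ is a multiple of $\alpha^{-1}(\partial_x^2-\partial_x)$. In the bi-Lipschitz coordinate $z=\int_0^x\alpha$ this is $\partial_z(\alpha\,\partial_z)-\partial_z$, a uniformly elliptic operator in divergence form with bounded drift. By \cite{Aronson}, its fundamental solution is at least $C^{-1}t^{-1/2}\exp(-C|z-z'|^2/t)$ for $t\le2$. This gives \eqref{eq:min}.

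Next consider the half-line $(0,\infty)$. Since $L_s\to-\infty$, there is $s_1$ such that $\sup_{s\ge s_1}L_s\le-3$ with positive probability. Put $t_0=\overline\alpha s_1+1$. For large $R$, with positive probability $L$ stays in $[-R,-3]$ during $[s_1,2t_0/\underline\alpha]$. On this event $X_r(x)\in B:=x+[-R,-3]$ for all $x$ and all $r\in[t_0-1,2t_0]$. Apply Lemma~\ref{lem:jump} with $v=x$, noting that $\Gamma=[1,R+2]$ does not depend on $x$. For the half-line $(-\infty,0)$ use $[3,R]$ instead. The corresponding event has positive probability under the Esscher measure, under which $L_s\to+\infty$, and hence also under $\PP$.
\end{proof}

From now on Assumption~\ref{asu:min} is in force. Replacing $\alpha$ by $\alpha/t_0$, we may take $t_0=1$. The letter $B$ denotes an interval $[-R,R]$ with $R\ge1$, so that
\begin{align}\label{eq:stay}
P_t(x,B)\ \ge\ c\qquad\text{for }x\in B\,,\ t\in[1,2]\,.
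\end{align}
Let $\theta=2/\underline\alpha$ and $D=\theta\overline\alpha$, and define kernels on space-time $\RR^2$ by
\begin{align*}
K_sf(t,x):=\EE[f(t+A_x(s),x+L_s)]\,,\qquad K:=\frac1\theta\int_0^\theta K_s\,\dd s\,.
\end{align*}
The $K_s$ form a semigroup. Substituting $r=A_x(s)$ and using \eqref{eq:min}, we obtain for $f\ge0$
\begin{align*}
Kf(t,x)\ \ge\ c_1\int_1^2\!\!\int_{-1}^1f(t+r,x+y)\,\dd y\,\dd r\ =:\ K'f(t,x)\,,\qquad c_1:=c/D\,.
\end{align*}
Put $K''=K-K'$. The kernels $K$, $K'$ and $K''$ commute with time shifts and advance time by at most $D$. On the space coordinate they act by convolution with $\kappa$, $\kappa'$ and $\kappa''=\kappa-\kappa'$, respectively. Here $\kappa=\theta^{-1}\int_0^\theta\PP[L_s\in\cdot\,]\,\dd s$ and $\kappa'(\dd y)=c_1\ind\{|y|\le1\}\dd y$.

\begin{lemma}[Liouville theorem]\label{lem:liouville}
Let $(m_t)_{t\in\RR}$ be Radon measures with $m_sP_{t-s}=m_t$ for $s\le t$. Suppose that $\sup_te^{-\eps|t|}m_t(B)<\infty$ for all $\eps>0$ and all $B$. Then there are $a,b\ge0$ such that $m_t(\dd x)=\alpha(x)(a+be^{-x})\,\dd x$ for all $t$.
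\end{lemma}

\begin{proof}
\textbf{Step 1: a space-time invariant measure.}
Put $\rho(\dd t,\dd x)=\alpha(x)^{-1}m_t(\dd x)\,\dd t$. If $f\ge0$ vanishes for $t\le u$, then the time change gives
\begin{align*}
\rho(f)\ =\ \int m_u(\dd x)\int_0^\infty K_rf(u,x)\,\dd r\,.
\end{align*}
If $f$ vanishes for $t\le u+\overline\alpha s$, this formula also applies to $K_sf$, and $K_rf(u,\cdot)=0$ for $r\le s$. Hence $\rho(K_sf)=\rho(f)$. As $u$ is arbitrary, $\rho K=\rho$. By induction,
\begin{align}\label{eq:decomp}
\rho\ =\ \sum_{j<n}\rho K'(K'')^j+\rho(K'')^n\,.
\end{align}

\smallskip\noindent\textbf{Step 2: the remainder vanishes.}
The measure $\xi_\eps(\dd x)=\int_{t\in\RR}e^{-\eps|t|}\rho(\dd t,\dd x)$ is Radon. From $\rho K^n=\rho$ we get $\xi_\eps*\kappa^{*n}\le e^{\eps Dn}\xi_\eps$. Convolutions commute, so $\kappa^{*(n+r)}\ge\binom{n+r}{r}(\kappa'')^{*n}*(\kappa')^{*r}$. Also $\kappa'(B-x)\ge c_1$ for $x\in B$. Together these facts give
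\begin{align*}
\int_{\RR\times B}e^{-\eps|t|}\,\dd\big(\rho(K'')^n\big)\ \le\ e^{\eps Dn}\,\xi_\eps*(\kappa'')^{*n}(B)\ \le\ \binom{n+r}{r}^{-1}c_1^{-r}\,e^{\eps D(2n+r)}\,\xi_\eps(B)\,.
\end{align*}
Take $n=qr$ with an integer $q\ge e/c_1$, and $\eps$ with $\eps D(2q+1)\le1/2$. The binomial coefficient is at least $q^r$, so the bound is at most $e^{-r/2}\xi_\eps(B)$. Letting $r\to\infty$ in \eqref{eq:decomp}, we obtain
\begin{align}\label{eq:series}
\rho\ =\ \rho K'\sum_{j\ge0}(K'')^j\,.
\end{align}

\smallskip\noindent\textbf{Step 3: a Harnack inequality.}
The kernel $(K')^3$ is convolution with a continuous density that is positive on $(3,6)\times(-3,3)$. Let $s\in[5/2,7/2]$, and let $\tau_s$ move measures forward in time by $s$. Then
\begin{align*}
\rho K'\ =\ \rho K^2K'\ \ge\ \rho(K')^3\ \ge\ c_2\,\tau_s(\rho K')\,,
\end{align*}
where $c_2>0$ depends only on $c_1$. By \eqref{eq:series}, $\rho\ge c_2\tau_s\rho$. Hence $m_t\ge c_2m_{t-s}$ for almost all $t$, and, applying the semigroup, for all $t$.

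\smallskip\noindent\textbf{Step 4: conclusion.}
By Step 3, the family $(m_t-c_2m_{t-s})_{t\in\RR}$ again satisfies the hypotheses of the lemma. Iterating, we see that the sequence $c_2^nv_n$, where $v_n=m_{t-ns}(E)$ and $n\in\ZZ$, is completely monotone for every bounded Borel set $E$. By Hausdorff's theorem each of its tails is a moment sequence, so $v_n^2\le v_{n-1}v_{n+1}$. A log-convex sequence on $\ZZ$ that grows subexponentially in both directions is constant. Thus $m_t=m_{t-s}$ for all $t$ and all $s\in[5/2,7/2]$, and $m_t$ does not depend on $t$.

Now $\rho K=\rho$ says that $\xi=m_0/\alpha$ satisfies $\xi*\kappa=\xi$. The integral $\int e^{uy}\kappa(\dd y)=\theta^{-1}\int_0^\theta e^{s\psi(u)}\dd s$ equals $1$ only for $u\in\{0,1\}$. Remark~\ref{rem:deny} finishes the proof.
\end{proof}

The passage from an inequality between translates to exponential behavior, as in Step 4, is classical; see \cite{Deny,KT}. The next lemma verifies Liggett's condition.

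\begin{lemma}[Dispersal]\label{lem:disp}
We have $\sup_xP_t(x,B)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $H=[t+1,t+2]\times B$. The renewal density of the uniform law on $[0,\theta]$ is at least $1/\theta$. Together with \eqref{eq:stay} this gives
\begin{align*}
c\,P_t(x,B)\ \le\ \int_{t+1}^{t+2}P_r(x,B)\,\dd r\ \le\ \overline\alpha\int_0^\infty K_s((0,x),H)\,\dd s\ \le\ D\sum_{n\ge t/D}K^n((0,x),H)\,.
\end{align*}
Each step of the chain with kernel $K$ is, independently, of type $K'$ with probability $2c_1$. Given the types and the spatial positions, the time increments are independent, and those of type $K'$ are uniform on $[1,2]$. If at least $c_1n$ of the first $n$ steps are of this type, the conditional density of the time coordinate is therefore at most $Cn^{-1/2}$. By Hoeffding's inequality,
\begin{align*}
K^n((0,x),H)\ \le\ e^{-2c_1^2n}+Cn^{-1/2}\kappa^{*n}(B-x)\,.
\end{align*}
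The random walk with step law $\kappa$ is transient, so $\sup_x\sum_n\kappa^{*n}(B-x)<\infty$. The claim follows.
\end{proof}

\begin{theorem}[All stationary systems]\label{thm:class}
Let Assumption~\ref{asu:min} hold, and let $\Pi_0$ be any locally finite point process. The system \eqref{eq:system} is stationary if and only if $\Pi_0$ has the law of a Cox process directed by
\begin{align*}
\alpha(x)\,(W_0+W_1e^{-x})\,\dd x
\end{align*}
for some finite random variables $W_0,W_1\ge0$. In this case $Z_0$ is almost surely real-valued if and only if $W_0=0<W_1$ almost surely.
\end{theorem}

\begin{proof}
All lifetimes are infinite, so these measures are invariant by Lemma~\ref{lem:dual}. This proves sufficiency. Conversely, let the system be stationary. Extend $(\Pi_n)_{n\ge0}$ to a stationary Markov chain indexed by $\ZZ$, and put $\mathcal F_n=\sigma(\Pi_j:j\le n)$ and $\mathcal T=\bigcap_n\mathcal F_n$.

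\smallskip\noindent\textbf{Step 1: Cox representation.}
This step is a version of the argument in \cite{Liggett}. Let $f\ge0$ be continuous with compact support, and let $g=1-e^{-f}$. Then
\begin{align*}
\EE\big[e^{-\Pi_0(f)}\mid\mathcal F_{-n}\big]\ =\ \exp\Big(\int\log(1-P_ng)\,\dd\Pi_{-n}\Big)\,.
\end{align*}
The left side converges almost surely to $\EE[e^{-\Pi_0(f)}\mid\mathcal T]>0$, and $P_ng\to0$ uniformly by Lemma~\ref{lem:disp}. Therefore
\begin{align*}
\Pi_{-n}P_n(g)\ \to\ -\log\EE\big[e^{-\Pi_0(f)}\mid\mathcal T\big]\ <\ \infty\qquad\text{almost surely.}
\end{align*}
Using countably many $f$, we see that $\Pi_{-n}P_n$ converges vaguely to a random Radon measure $M_0$. Given $\mathcal T$, the configuration $\Pi_0$ is a PPP with intensity $M_0$. Shifting time gives a stationary sequence $M_j=\EE[\Pi_j\mid\mathcal T]$, and $M_{j+1}=M_jP_1$ by the Markov property. Put $M_t=M_{\lfloor t\rfloor}P_{t-\lfloor t\rfloor}$ for $t\in\RR$.

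\smallskip\noindent\textbf{Step 2: growth in time.}
Let $V_j=\log(1+M_j(B))$. By \eqref{eq:stay}, the stationary increments $V_{j+1}-V_j$ are bounded below by $\log c$. By the ergodic theorem, $V_j/|j|$ has almost sure limits, possibly infinite, as $j\to\pm\infty$. Both limits are zero, since the $V_j$ are identically distributed. Again by \eqref{eq:stay}, $cM_t(B)\le M_{\lfloor t\rfloor+2}(B)$. Thus almost every realization of $(M_t)_{t\in\RR}$ satisfies the hypotheses of Lemma~\ref{lem:liouville}, and $M_0$ has the stated form.

If $W_0>0$, the configuration is unbounded above, and if $W_0=W_1=0$, it is empty. In the remaining case it has a largest point.
\end{proof}

\begin{remark}[All stationary maxima]
Suppose in addition that $\alpha(x)\to1$ as $x\to\infty$, and let $Z^\alpha$ be the max-id process of \cite{Scheffel}. By Theorem~\ref{thm:class}, every real-valued maximum of a stationary system satisfies
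\begin{align*}
\PP[Z_{t_j}\le x_j,\ j\le k]\ =\ \EE\Big[\PP[Z^\alpha_{t_j}\le x_j,\ j\le k]^{\,W_1}\Big]\,.
\end{align*}
By \cite[Section~5]{Scheffel}, the maximum of $n$ independent copies of $Z^\alpha$, minus $\log n$, converges to $\zeta_L$ in finite-dimensional distributions. If $\EE[W_1]<\infty$, dominated convergence gives the same limit for $Z$ with the centering $\log(n\EE[W_1])$.
\end{remark}

\begin{remark}[Role of the assumptions]
The local lower bound cannot simply be omitted. Take $\alpha\equiv1$ and $L_s=N_s-(e-1)s$, with $N$ a unit Poisson process, and let $U$ be uniform on $[0,1]$. Then $\sum_{j\in\ZZ}e^{-(j+U)}\delta_{j+U}$ is a random invariant measure of a different form. We do not know whether \eqref{eq:min} can be replaced by a non-lattice condition. The bounds on $\alpha$ cannot be omitted either, since the L\'evy processes of Theorem~\ref{thm:main} are covered by Lemma~\ref{lem:suff}.
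\end{remark}

\end{document}
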